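\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\temp}{\operatorname{temp}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\Speh}{\mathfrak{S}}
\newcommand{\model}{\mathfrak{M}}
\newcommand{\Whit}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\swrz}{\mathcal{S}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\sprod}[2]{\langle{#1},{#2}\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

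\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Plancherel formula for symplectic forms]{A short proof of the Plancherel formula for the space of symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the explicit Plancherel formula of Lapid and Offen for
$\Sp_n(F)\bs\GL_{2n}(F)$, where $F$ is a non-archimedean local field of any characteristic.
The $L^2$-norm is computed on the mirabolic subgroup, and neither intertwining integrals nor regularized integrals are used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a non-archimedean local field of arbitrary characteristic and let $X$ be the space of symplectic forms on $F^{2n}$.
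Lapid and Offen \cite{LO} decomposed $L^2(X)$ explicitly into Speh representations, with the Plancherel measure of $\GL_n(F)$
as the spectral measure. Our aim is to prove their theorem in a more direct way.

The spherical part of the spectrum had been determined by Hironaka and Sato \cite{HS}, and the discreteness of the Speh
representations attached to discrete series is due to Jacquet (unpublished) and Smith \cite{Sm}.
The full formula is an instance of the conjectures of Sakellaridis and Venkatesh \cite{SV}.
Its proof in \cite{LO}, the only one we know of, adapts a method of Beuzart-Plessis \cite{BP}.

\subsection{}
We keep most of the notation of \cite{LO}. Put $G=\GL_{2n}(F)$ and $G'=\GL_n(F)$. Matrices act on row vectors,
and $e_1,e_2,\dots$ is the standard basis. With $w$ the antidiagonal $n\times n$ permutation matrix and $J=\sm{}{w}{-w}{}$, put
\[
H=\Sp_n(F)=\{g\in G:{}^tgJg=J\},\qquad X=H\bs G.
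\]
Let $Q\subset G$ be the stabilizer of $e_{2n}$ and $D\subset Q$ the stabilizer of $e_n$.
Let $N\subset G$ be the group of upper unitriangular matrices. For a subgroup $A\subset G$ put $A_H=A\cap H$.
Choose a character $\psi$ of $F$ whose conductor is the ring of integers $\OOO$, and set
\[
\psi_N(u)=\psi\Big(\sum_{i\ne n}u_{i,i+1}\Big),\qquad u\in N.
\]
This character is trivial on $N_H$.

We write $\times$ for normalized parabolic induction and $\nu=\abs{\det}$.
For $\pi$ in the tempered dual $\Irr_{\temp}G'$, the Speh representation $\sigma=\Speh(\pi)$ is the unique irreducible
subrepresentation of $\pi\nu^{-1/2}\times\pi\nu^{1/2}$.
It has a unique realization $\model(\sigma)$ in left $(N,\psi_N)$-equivariant functions on $G$,
its Zelevinsky model \cite[\S8]{Ze}. On this model consider
\begin{equation} \label{eq: forms}
[W_1,W_2]=\int_{N\cap D\bs D}W_1(g)\overline{W_2(g)}\ dg,\qquad \ell_H(W)=\int_{N_H\bs Q_H}W(h)\ dh.
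\end{equation}

Write $\swrz(\cdot)$ for locally constant, compactly supported functions.
Given $\varphi_1,\varphi_2\in\swrz(X)$, choose $f_i\in\swrz(G)$ with $\varphi_i=\int_Hf_i(h\,\cdot)\,dh$
and a compact open subgroup $K$ under which $f_1$ and $f_2$ are right invariant. Put
\[
(\varphi_1,\varphi_2)_\sigma=\sum_W\ell_H(\sigma(f_1)W)\overline{\ell_H(\sigma(f_2)W)},
\]
the sum being over a basis of $\model(\sigma)^K$ that is orthonormal for $[\cdot,\cdot]$.
The first part of the theorem shows that this is well defined.
Haar measures are specified in \S\ref{sec: notation}, and $\mu_{\pl}$ is the Plancherel measure of $G'$ \cite{Wa}.

\begin{theorem}[Lapid--Offen] \label{thm: main}
\leavevmode
\begin{enumerate}
\item For every $\pi\in\Irr_{\temp}G'$ the integrals \eqref{eq: forms} converge absolutely on $\model(\Speh(\pi))$.
The first is a $G$-invariant inner product and the second is a non-zero $H$-invariant linear form.
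\item For all $\varphi_1,\varphi_2\in\swrz(X)$,
\[
(\varphi_1,\varphi_2)_{L^2(X)}=\int_{\Irr_{\temp}G'}(\varphi_1,\varphi_2)_{\Speh(\pi)}\ d\mu_{\pl}(\pi),
\]
and the integral converges absolutely.
\end{enumerate}
\end{theorem}

The assertion about $[\cdot,\cdot]$ is due to Lapid and Mao \cite{LM20}. We will obtain it along the way.
The statement in \cite{LO} also allows the conjugates of $\psi_N$ by diagonal elements $t\in H$.
These give nothing new: by the first part, $W\mapsto W(t\,\cdot)$ multiplies both integrals in \eqref{eq: forms} by positive constants
independent of $\pi$, which are absorbed in the measures.

\subsection{}
The proof rests on the fact that $Q$ acts transitively on $X$. Parseval's identity, applied $n-1$ times, converts the norm of
$\varphi\in\swrz(X)$ into the norm on $N\bs Q$ of its $(N,\psi_N)$-transform $W_\varphi$.
We expand $W_\varphi$ spectrally along the upper left copy of $G'$ and obtain functions $W_{\varphi,\pi}$ with
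\[
\norm{\varphi}^2=\int[W_{\varphi,\pi},W_{\varphi,\pi}]\ d\mu_{\pl}(\pi).
\]
All integrands are non-negative, so no estimates are needed.
The same norm identity shows that the derivatives of $\swrz(X)$ of order greater than $n$ vanish,
and this forces $W_{\varphi,\pi}$ to lie in the Speh representation.
Finally, by Fubini's theorem, $\ell_H$ is adjoint to the $G$-equivariant map $\varphi\mapsto W_{\varphi,\pi}$.
This gives both the $H$-invariance of $\ell_H$ and the formula.

The argument of \cite{LO} goes through an identity of Bessel distributions, for which $[\cdot,\cdot]$ and $\ell_H$
must each be compared with a form on the standard module by means of the intertwining operator.
The first comparison is \cite[Appendix A]{LM20}. The second uses multiplicity one, a majorant on $X$,
the Gindikin--Karpelevich formula, regularized integrals and root exchange.
None of these steps occurs here. In their place we use Bernstein--Zelevinsky derivatives, in the short \S\ref{sec: speh}.

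\subsection{}
Several ingredients are borrowed. Proposition \ref{prop: unfold} is an unfolding in the sense of \cite[\S9.5]{SV},
whose global prototype is in \cite{JR}. Induced from $Q$ to $G$, it corresponds to the isomorphism
$L^2(Q_H\bs G)\simeq L^2(N\bs G,\psi_N)$ of \cite[Example 9.5.17]{SV}, which was worked out by Mukherjee \cite{Mu}.
That space has tempered spectrum; we reach $X$ by staying on $Q$.
Combining an unfolding with the Whittaker--Plancherel formula is the strategy of \cite{BP} and \cite{LO}.
The transform \eqref{def: f} and the convergence argument of Lemma \ref{lem: conv} come from \cite{LO}.
The use of Bernstein's theorem for the invariance of $[\cdot,\cdot]$ follows \cite{LM20}, and
the incompatibility of symplectic periods with high derivatives goes back to \cite{HR} (see also \cite{OS}).
No result of \cite{LO} or \cite{LM20} is assumed.

\subsection{Notation} \label{sec: notation}
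\begin{itemize}
\item $N'\subset Q'\subset G'$ are the upper unitriangular group and the stabilizer of $e_n$, and
$\psi_{N'}(u)=\psi(\sum_iu_{i,i+1})$. We embed $\GL_k(F)$, $k<n$, in the upper left corner of $G'$.
\item $U=\{\sm{I_n}{Y}{}{I_n}\}$. For $x\in G'$ put $x^*=w\,{}^tx^{-1}w$, $\iota(x)=\diag(x^*,x)\in H$ and $\iota_1(x)=\diag(x,I_n)$.
\item $R=\iota_1(G')N$. This is a subgroup of $Q$, and $N\bs R=N'\bs G'$.
\item Groups act on functions by right translation, $(g\varphi)(x)=\varphi(xg)$.
\item For a group $A$ let $\delta_A(a)$ be the modulus of the adjoint action of $a$ on its Lie algebra.
For $A\subset B$ and right Haar measures,
\[
\int_Bf(b)\ db=\int_{A\bs B}\int_Af(ab)\,\delta_B(a)\delta_A(a)^{-1}\ da\ db,
\]
where $\int_{A\bs B}$ is the $B$-invariant integral on left $(A,\delta_A\delta_B^{-1})$-equivariant functions.
\item We normalize measures as in \cite{BP,LO}. Each algebraic group below has an evident smooth model over $\Z$, and carries the
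right Haar measure given by an invariant volume form over $\Z$ and by $\vol(\OOO)=1$.
Our identifications of homogeneous spaces are isomorphisms or open immersions over $\Z$, so they preserve measures.
(Other choices would only introduce a positive constant independent of $\pi$.)
\item As $H$ is transitive on non-zero vectors, $G=HQ$. We identify $X$ with $Q_H\bs Q$.
\end{itemize}

\subsection{Standard results}
Besides Harish-Chandra's Plancherel formula for $G'$, we use the following facts about general linear groups.

\begin{enumerate}
\item[(A)] (Bernstein \cite{Be}.) If $\tau$ is irreducible, then a bilinear form on the product of $\tau$ and its contragredient
that is invariant under the mirabolic subgroup is invariant under the whole group. Hence the same holds for hermitian forms on
an irreducible unitarizable representation. Parabolic induction takes irreducible unitarizable representations to irreducible ones.

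\item[(B)] An irreducible tempered representation $\pi$ is generic, and is induced from discrete series \cite[\S9]{Ze}.
On its $\psi_{N'}$-Whittaker model $\Whit(\pi)$ the integral
\[
\sprod{W_1}{W_2}=\int_{N'\bs Q'}W_1(p)\overline{W_2(p)}\ dp
\]
converges absolutely and is a $G'$-invariant inner product \cite{Be}.
If $W\in\Whit(\pi)$, then $x\mapsto\overline{W(x^*)}$ is in $\Whit(\pi)$, by the Gelfand--Kazhdan theorem \cite[\S7]{BZ76}.

\item[(C)] The representations $\Speh(\pi)$ are unitarizable \cite{Ta}.
If $\pi$ is a discrete series, then $\pi\nu^{-1/2}\times\pi\nu^{1/2}$ has length two, and its constituent other than $\Speh(\pi)$
is tempered. (This is the case of two segments of \cite[Theorem 1]{LMi}.)

\item[(D)] (\cite[\S\S3.2, 4.5]{BZ77}.) Let $Q_m$ be the mirabolic subgroup of $\GL_m(F)$ and $V_m$ its unipotent radical.
Up to normalizing twists, let $\Psi^-$ and $\Phi^-$ be the functors of coinvariants of $V_m$ for the trivial character and for
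$\psi(v_{m-1,m})$, and let $\hat\Phi^+$ be smooth non-compact induction from $Q_{m-1}V_m$ to $Q_m$ with $V_m$ acting by the latter character.
Then $\Phi^-$ is exact and $\Phi^-\hat\Phi^+\simeq\operatorname{id}$.
The derivatives $\tau^{(k)}=\Psi^-(\Phi^-)^{k-1}(\tau|_{Q_m})$ obey the Leibniz rule. In particular,
$(\tau_1\times\tau_2)^{(k_1+k_2)}\ne0$ if $\tau_1^{(k_1)}\ne0$ and $\tau_2^{(k_2)}\ne0$.
\end{enumerate}

Let $\swrz(N'\bs G',\psi_{N'})$ be the space of smooth left $(N',\psi_{N'})$-equivariant functions with compact support modulo $N'$.
For $\xi$ in this space and $\pi\in\Irr_{\temp}G'$, admissibility gives a unique $\xi_\pi\in\Whit(\pi)$ with
\begin{equation} \label{def: proj}
\sprod{W}{\xi_\pi}=\int_{N'\bs G'}W(x)\overline{\xi(x)}\ dx,\qquad W\in\Whit(\pi).
\end{equation}
The map $\xi\mapsto\xi_\pi$ is linear, non-zero and $G'$-equivariant. The Whittaker--Plancherel formula for $G'$ reads
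\begin{equation} \label{eq: WP}
\int_{N'\bs G'}\abs{\xi(x)}^2\ dx=\int_{\Irr_{\temp}G'}\sprod{\xi_\pi}{\xi_\pi}\ d\mu_{\pl}(\pi).
\end{equation}
This is well known (see \cite[\S2.14]{BP}, or \cite{De,SV} with \cite[Lemma 4.4]{LM15}).
Since it is often stated in characteristic $0$ only, we include a proof in Appendix \ref{sec: app}.

\section{An identity of inner products}

\subsection{}
The map $Hg\mapsto{}^tgJg$ identifies $X$ with the invertible alternating matrices, and sends
\[
\begin{pmatrix}x&Y\\&I_n\end{pmatrix}\quad\text{to}\quad\begin{pmatrix}0&{}^txw\\-wx&{}^tYw-wY\end{pmatrix}.
\]
Hence $(u,x)\mapsto Hu\iota_1(x)$ is a closed embedding of $(U_H\bs U)\times G'$ in $X$.
For $\varphi\in\swrz(X)$ and $g\in G$ the function
\begin{equation} \label{def: f}
f_{\varphi,g}(x)=\abs{\det x}^{\frac{1-n}2}\int_{U_H\bs U}\varphi(u\iota_1(x)g)\ du
\end{equation}
therefore belongs to $\swrz(G')$, and every element of $\swrz(G')$ is of the form $f_{\varphi,e}$.
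Taking $x\in N'$ we see that $N_H\bs N$ is closed in $X$, so we may define
\[
W_\varphi(g)=\int_{N_H\bs N}\varphi(ug)\psi_N(u)^{-1}\ du,\qquad g\in G.
\]
This function is smooth and left $(N,\psi_N)$-equivariant, and $\varphi\mapsto W_\varphi$ commutes with $G$.

\begin{proposition} \label{prop: unfold}
For $\varphi\in\swrz(X)$ we have $\displaystyle\int_X\abs{\varphi}^2=\int_{N\bs Q}\abs{W_\varphi(q)}^2\ dq$.
\end{proposition}

\begin{proof}
For $1\le k\le n$ let $N_k\subset N$ be the unipotent radical of the parabolic subgroup of type $(1^{n-k},2k,1^{n-k})$.
Let $H_k\subset H$ be the copy of $\Sp_k(F)$ in the middle block and $L_k\subset H_k$ the stabilizer of $e_{n+k}$. Put
\[
S_k=L_kN_k,\qquad\varphi_k(g)=\int_{(N_k)_H\bs N_k}\varphi(ug)\psi_N(u)^{-1}\ du.
\]
The group $L_k$ fixes the last row and the first column of the middle block, so it stabilizes $\psi_N|_{N_k}$.
Thus $\varphi_k$ is left $L_k$-invariant and $\abs{\varphi_k}$ is left $S_k$-invariant.
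We have $(S_n,\varphi_n)=(Q_H,\varphi)$ and $(S_1,\varphi_1)=(N,W_\varphi)$.
It suffices to show that $\int_{S_k\bs Q}\abs{\varphi_k}^2$ does not depend on $k$.

Let $k<n$. For a column vector $y\in F^{2k}$ let $v_k(y)\in N_k$ be the identity matrix with $y$ inserted in column $n+k+1$,
next to the middle block. These elements represent $(N_k)_HN_{k+1}\bs N_k$.
In particular, the $v_k$ together give coordinates on $N_H\bs N$, in which the integrand of each $\varphi_k$ has compact support.
For fixed $g$ the function $\phi(y)=\varphi_{k+1}(v_k(y)g)$ is in $\swrz(F^{2k})$.
Since $H_k\subset L_{k+1}$ and $hv_k(y)h^{-1}=v_k(hy)$ for $h\in H_k$, we get
\[
\varphi_k(hg)=\int_{F^{2k}}\varphi_{k+1}(v_k(y)hg)\psi(-y_{2k})\ dy=\int_{F^{2k}}\phi(y)\psi(-(hy)_{2k})\ dy.
\]
This is the Fourier transform of $\phi$ at the last row of $h$.

The subgroup $T_k=H_kN_k$ of $Q$ contains both $S_k$ and $S_{k+1}=H_k(N_k)_HN_{k+1}$.
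The map $v_k$ identifies $F^{2k}$ with $S_{k+1}\bs T_k$, and the last row identifies $S_k\bs T_k=L_k\bs H_k$ with
$F^{2k}\setminus\{0\}$. In both cases the invariant measure is the additive one. Parseval's identity for $\phi$ thus says that
\[
\int_{S_{k+1}\bs T_k}\abs{\varphi_{k+1}(tg)}^2\ dt=\int_{S_k\bs T_k}\abs{\varphi_k(tg)}^2\ dt.
\]
Now integrate over $g\in T_k\bs Q$. No modulus characters intervene, as $T_k$, $S_k$ and $S_{k+1}$ are generated by unipotent subgroups.
\end{proof}

\subsection{}
Fix $\pi\in\Irr_{\temp}G'$ and let $\sigma=\Speh(\pi)$.
Let $\I_\pi$ be the space of smooth left $U$-invariant functions $W$ on $G$ such that for every $g\in G$ the function
\begin{equation} \label{def: I}
(a,b)\mapsto\abs{\det ab^{-1}}^{\frac{1-n}2}W(\diag(a,b)g)
\end{equation}
lies in $\Whit(\pi)\otimes\Whit(\pi)$. This is a realization of $\pi\nu^{-1/2}\times\pi\nu^{1/2}$ in left $(N,\psi_N)$-equivariant functions.
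Its unique irreducible subrepresentation is therefore $\model(\sigma)$.

For any smooth left $(N,\psi_N)$-equivariant function $W$ on $G$ and $g\in G$, put
\[
W^g(x)=\abs{\det x}^{\frac{1-n}2}W(\iota_1(x)g),\qquad x\in G'.
\]
For $a\in G'$, and for $u\in N$ with upper left block $I_n$, we have
\begin{equation} \label{eq: equiv}
W^{\iota_1(a)g}=\abs{\det a}^{\frac{n-1}2}W^g(\cdot\,a),\qquad W^{ug}=\psi_N(u)W^g.
\end{equation}
If $W\in\I_\pi$, then $W^g\in\Whit(\pi)$.

\begin{lemma} \label{lem: stages}
Let $W_1,W_2$ be smooth and left $(N,\psi_N)$-equivariant. Then
\begin{equation} \label{eq: stageQ}
\int_{N\bs Q}W_1(q)\overline{W_2(q)}\ dq=\int_{R\bs Q}\int_{N'\bs G'}W_1^q(x)\overline{W_2^q(x)}\ dx\ dq,
\end{equation}
and if $W_1,W_2\in\I_\pi$, then
\begin{equation} \label{eq: stageD}
[W_1,W_2]=\int_{R\bs Q}\sprod{W_1^q}{W_2^q}\ dq.
\end{equation}
Each identity holds when its left-hand side converges absolutely, and holds in $[0,\infty]$ when $W_1=W_2$.
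\end{lemma}

\begin{proof}
On $\iota_1(G')$ we have $\delta_Q=\nu$ and $\delta_R=\nu^n$. Integrating in stages through $R$ gives \eqref{eq: stageQ}.
Similarly, $N\cap D\bs R\cap D=N'\bs Q'$, and on $\iota_1(Q')$ we have $\delta_D=\nu^2$ and $\delta_{R\cap D}=\nu^{n+1}$. Hence
\[
[W_1,W_2]=\int_{R\cap D\bs D}\sprod{W_1^g}{W_2^g}\ dg.
\]
By \eqref{eq: equiv} and the $G'$-invariance of $\sprod\cdot\cdot$, the integrand extends to a left
$(R,\delta_R\delta_Q^{-1})$-equivariant function on $Q$, given by the same formula.
The set $RD$ consists of those $q\in Q$ for which $e_nq^{-1}\in e_nR$, that is, for which the first $n$ coordinates of $e_nq^{-1}$ are not all zero.
So $R\cap D\bs D$ is open in $R\bs Q$ with complement of measure zero, and \eqref{eq: stageD} follows.
\end{proof}

\subsection{}
Let $\varphi\in\swrz(X)$. Integrating first over $U_H\bs U$ in the definition of $W_\varphi$, we find
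\begin{equation} \label{eq: Wf}
W_\varphi^g(x)=\int_{N'}f_{\varphi,g}(ux)\psi_{N'}(u)^{-1}\ du.
\end{equation}
Thus $W_\varphi^g\in\swrz(N'\bs G',\psi_{N'})$, and we can define
\[
W_{\varphi,\pi}(g)=(W_\varphi^g)_\pi(e),\qquad g\in G.
\]
The map $\varphi\mapsto W_{\varphi,\pi}$ commutes with $G$. By \eqref{eq: equiv} and the equivariance of $\xi\mapsto\xi_\pi$,
the function $W_{\varphi,\pi}$ is left $(N,\psi_N)$-equivariant and
\begin{equation} \label{eq: commute}
(W_{\varphi,\pi})^g=(W_\varphi^g)_\pi.
\end{equation}

\begin{lemma} \label{lem: inI}
We have $W_{\varphi,\pi}\in\I_\pi$, and $W_{\varphi,\pi}\ne0$ for some $\varphi$.
\end{lemma}

\begin{proof}
Conjugation by $\iota(b)$ has modulus $\abs{\det b}^{-2n}$ on $U$ and $\abs{\det b}^{-n-1}$ on $U_H$.
Since $\varphi$ is left $\iota(b)$-invariant and $\diag(x,b)=\iota(b)\iota_1((b^*)^{-1}x)$, this gives
\[
f_{\varphi,\diag(I_n,b)g}(x)=\abs{\det b}^{\frac{1-n}2}f_{\varphi,g}((b^*)^{-1}x).
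\]
Let $K'\subset G'$ be a compact open subgroup under which $f_{\varphi,g}$ is right invariant, and let $W_1,\dots,W_r$ be an
orthonormal basis of $\Whit(\pi)^{K'}$. By \eqref{def: proj}, \eqref{eq: Wf} and \eqref{eq: commute},
\[
\abs{\det ab^{-1}}^{\frac{1-n}2}W_{\varphi,\pi}(\diag(a,b)g)=\sum_{i=1}^rW_i(a)\int_{G'}f_{\varphi,g}(x)\overline{W_i(b^*x)}\ dx.
\]
By (B), each integral is in $\Whit(\pi)$ as a function of $b$. This proves the first assertion.
The second holds because $f_{\varphi,e}$ is an arbitrary element of $\swrz(G')$, so that $W_\varphi^e$ is an arbitrary element of
$\swrz(N'\bs G',\psi_{N'})$.
\end{proof}

We come to the identity in the title of this section.

\begin{theorem} \label{thm: inner}
For $\varphi\in\swrz(X)$ we have
\[
\int_X\abs\varphi^2=\int_{\Irr_{\temp}G'}[W_{\varphi,\pi},W_{\varphi,\pi}]\ d\mu_{\pl}(\pi).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop: unfold}, \eqref{eq: stageQ}, \eqref{eq: WP} and \eqref{eq: commute},
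\[
\int_X\abs\varphi^2=\int_{R\bs Q}\int_{N'\bs G'}\abs{W_\varphi^q(x)}^2\ dx\ dq
=\int_{R\bs Q}\int_{\Irr_{\temp}G'}\sprod{(W_{\varphi,\pi})^q}{(W_{\varphi,\pi})^q}\ d\mu_{\pl}(\pi)\ dq.
\]
The last integrand is non-negative, measurable in $\pi$, and locally constant in $q$ uniformly in $\pi$.
Interchange the integrals and apply \eqref{eq: stageD}.
\end{proof}

The next statement, proved in \S\ref{sec: speh}, connects this identity with Speh representations.

\begin{proposition} \label{prop: speh}
For every $\pi\in\Irr_{\temp}G'$, the image of $\varphi\mapsto W_{\varphi,\pi}$ is $\model(\Speh(\pi))$.
\end{proposition}

\section{Proof of Proposition \ref{prop: speh}} \label{sec: speh}

Let $V$ be the image. It is a non-zero subrepresentation of $\I_\pi$ by Lemma \ref{lem: inI}, so it is enough to show that $V$ is irreducible.
We do this by comparing derivatives.

\subsection{}
By Proposition \ref{prop: unfold}, $\varphi\mapsto W_\varphi|_Q$ embeds $\swrz(X)|_Q$ in the smooth, non-compactly induced
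representation $\Ind_N^Q\psi_N$. By induction in stages,
\[
\Ind_N^Q\psi_N\simeq(\hat\Phi^+)^{n-1}(\rho),
\]
where $\rho$ is a twist of the representation of $Q_{n+1}$ induced from the restriction of $\psi_N$ to $N\cap Q_{n+1}$.
As $\psi_N$ is trivial on the normal subgroup $V_{n+1}$ of $Q_{n+1}$, this subgroup acts trivially on $\rho$. Hence $\Phi^-(\rho)=0$.
By (D), the exact functor $(\Phi^-)^n$ annihilates $\Ind_N^Q\psi_N$, and with it all subquotients of $\swrz(X)|_Q$. In particular,
\begin{equation} \label{eq: depth}
\tau^{(k)}=0\text{ for every constituent $\tau$ of $V$ and every $k>n$.}
\end{equation}

\subsection{}
Write $\pi=\pi_1\times\dots\times\pi_r$, where $\pi_i$ is a discrete series representation of $\GL_{n_i}(F)$.
By (C), the constituents of $\pi_i\nu^{-1/2}\times\pi_i\nu^{1/2}$ are $\Speh(\pi_i)$ and a tempered representation $\tau_i$.
The product $\times$ is commutative in the Grothendieck ring, so there
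\[
\I_\pi=\sum_{A\subset\{1,\dots,r\}}\Pi_A,\qquad\Pi_A=\prod_{i\in A}\tau_i\times\prod_{i\notin A}\Speh(\pi_i).
\]
All factors are unitarizable, so each $\Pi_A$ is irreducible by (A).

The derivative of $\tau_i$ of order $2n_i$ is non-zero because $\tau_i$ is generic.
The derivative of $\Speh(\pi_i)$ of order $n_i$ is non-zero because evaluation at $e$ on the Zelevinsky model factors through it.
By (D), $\Pi_A$ has a non-zero derivative of order $n+\sum_{i\in A}n_i$.
In view of \eqref{eq: depth}, only the term $A=\emptyset$ can contribute to $V$. So $V$ is irreducible. \qed

\section{Completion of proof}

Fix $\pi\in\Irr_{\temp}G'$ and let $\sigma=\Speh(\pi)$.

\subsection{}
We first check that $\ell_H$ is defined.

\begin{lemma} \label{lem: conv}
For $W\in\I_\pi$ we have $\int_{N_H\bs Q_H}\abs{W(h)}\ dh<\infty$.
\end{lemma}

\begin{proof}
We may assume that $n>1$. With $H_{n-1}$ as in the proof of Proposition \ref{prop: unfold},
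we have $N_H\bs Q_H=N\cap H_{n-1}\bs H_{n-1}$.
The Siegel parabolic subgroup of $H_{n-1}$ has Levi subgroup $\iota(\GL_{n-1}(F))$, and its modulus at $\iota(p)$ is $\abs{\det p}^{-n}$.
By the Iwasawa decomposition and smoothness, it suffices to bound
$\int_{N'\bs Q'}\abs{W(\iota(p)k)}\abs{\det p}^n\,dp$ for a fixed $k$.
By \eqref{def: I} and (B), $W(\iota(p)k)$ is a finite sum of terms $\abs{\det p}^{1-n}\overline{W_1(p)}W_2(p)$ with $W_1,W_2\in\Whit(\pi)$.
We are left with
\[
\int_{N'\bs Q'}\abs{W_1(p)W_2(p)}\abs{\det p}\ dp.
\]
On the support of a Whittaker function, the ratios $\abs{t_i/t_{i+1}}$ of the diagonal Iwasawa coordinates are bounded above.
On $Q'$ we have $\abs{t_n}=1$, so $\abs{\det p}$ is bounded on the support of the integrand. The integral converges by (B).
\end{proof}

\subsection{}
For $W\in\model(\sigma)$ define a locally constant function on $X=Q_H\bs Q$ by
\[
\Lambda_W(Hq)=\ell_H(\sigma(q)W),\qquad q\in Q.
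\]
Let $\varphi\in\swrz(X)$. The function $W\overline\varphi$ is integrable on $N_H\bs Q$, since
$q\mapsto\int_{N_H\bs Q_H}\abs{W(hq)}\,dh$ is finite and locally constant and $\varphi$ has compact support in $Q_H\bs Q$.
We compute its integral in stages, once through $Q_H$ and once through $N$. Using \eqref{eq: stageQ}, \eqref{def: proj} and
\eqref{eq: commute}, we obtain
\begin{equation} \label{eq: fubini}
\int_X\Lambda_W\overline\varphi=\int_{N\bs Q}W(q)\overline{W_\varphi(q)}\ dq=\int_{R\bs Q}\sprod{W^q}{(W_{\varphi,\pi})^q}\ dq,
\end{equation}
where all three integrals converge absolutely.

By Proposition \ref{prop: speh}, we may choose $\varphi$ with $W_{\varphi,\pi}=W$.
Then \eqref{eq: fubini} and \eqref{eq: stageD} show that $[W,W]<\infty$.
By the Cauchy--Schwarz inequality, $[\cdot,\cdot]$ converges absolutely on $\model(\sigma)$.
It is $Q$-invariant by \eqref{eq: stageD}, hence $G$-invariant by (A).
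It is definite: $[W,W]=0$ implies $W(e)=0$, and then $W=0$ by invariance.

For arbitrary $W\in\model(\sigma)$ and $\varphi\in\swrz(X)$, we can now write \eqref{eq: fubini} as
\begin{equation} \label{eq: adjoint}
\int_X\Lambda_W\overline\varphi=[W,W_{\varphi,\pi}].
\end{equation}
The right-hand side does not change when $(W,\varphi)$ is replaced by $(\sigma(g)W,g\varphi)$, $g\in G$.
Since $\varphi$ is arbitrary, it follows that $\Lambda_{\sigma(g)W}=g\Lambda_W$. At the base point of $X$ this says that
\begin{equation} \label{eq: Hinv}
\ell_H(\sigma(g)W)=\Lambda_W(Hg),\qquad g\in G.
\end{equation}
Thus $\ell_H$ is $H$-invariant. It is non-zero because \eqref{eq: adjoint} does not vanish identically.
This proves the first part of Theorem \ref{thm: main}.

\subsection{}
Let $f\in\swrz(G)$ be right $K$-invariant and let $\varphi=\int_Hf(h\,\cdot)\,dh$. By \eqref{eq: Hinv} and \eqref{eq: adjoint},
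\[
\ell_H(\sigma(f)W)=\int_X\Lambda_W\,\varphi=[W,W_{\bar\varphi,\pi}].
\]
As $W_{\bar\varphi,\pi}\in\model(\sigma)^K$, summing the squared absolute values over an orthonormal basis of this space gives
\[
(\varphi,\varphi)_\sigma=[W_{\bar\varphi,\pi},W_{\bar\varphi,\pi}].
\]
Theorem \ref{thm: inner}, applied to $\bar\varphi$, is therefore the second part of Theorem \ref{thm: main} for $\varphi_1=\varphi_2=\varphi$.
Polarization gives the general case, together with absolute convergence. \qed

\appendix

\section{The Whittaker--Plancherel formula in any characteristic} \label{sec: app}

We deduce \eqref{eq: WP} from the Plancherel formula for $G'$ and (B).
The compact groups that we use, and Lemma \ref{lem: howe}, belong to the theory of Howe vectors (see \cite[\S5]{Ch}).

\subsection{}
Let $t$ be a uniformizer and $m\ge1$. Put
\[
C=\{c\in Q':c_{i,j}-\delta_{i,j}\in t^{m(1+2i-2j)}\OOO\text{ for all }i,j\},\qquad\theta(c)=\psi\Big(\sum_ic_{i,i+1}\Big).
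\]
Then $C$ is the conjugate of $Q'\cap(I_n+t^m\Mat_n(\OOO))$ by $\diag(1,t^{2m},\dots,t^{2m(n-1)})$, and $\theta$ is a character of $C$.
The volume of $C$ in $Q'$ is $1$, because $\sum_{i<n}\sum_{j\le n}(1+2i-2j)=0$.
We have $C=C^-C^+$, where $C^-$ consists of the lower triangular elements and $C^+=C\cap N'$.
As $m$ grows, $C^-$ shrinks to the identity and $C^+$ exhausts $N'$.

\begin{lemma} \label{lem: howe}
A function $W$ on $Q'$ that is left $(N',\psi_{N'})$-equivariant and right $(C,\theta)$-equivariant is supported in $N'C$.
\end{lemma}

\begin{proof}
Suppose that $W(p)\ne0$ with $p\in\GL_k(F)$, $1\le k<n$.
Translating on the right by the elements of $C^+$ that differ from $I_n$ only in column $k+1$, we get
\[
\psi\Big(\sum_{j\le k}p_{k,j}y_j\Big)=\psi(y_k)\quad\text{for all }y_j\in t^{-m(1+2k-2j)}\OOO.
\]
Hence the $k$-th row of $p$ is the $k$-th row of some $c\in C\cap\GL_k(F)$.
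Then $pc^{-1}\in N'\GL_{k-1}(F)$ and $W(pc^{-1})\ne0$.
Since $Q'=N'\GL_{n-1}(F)$, the lemma follows by descending induction on $k$.
\end{proof}

\subsection{}
Write $\xi(x)=\int_{N'}f_0(ux)\psi_{N'}(u)^{-1}\,du$ with $f_0\in\swrz(G')$.
Take $m$ so large that $f_0$ is left $C^-$-invariant and $N'\cap(\supp f_0)(\supp f_0)^{-1}\subset C^+$.
Let $v$ be the volume of $C^+$ in $N'$, and let
\[
f(x)=\int_Cf_0(cx)\theta(c)^{-1}\ dc=v^{-1}\int_{C^+}f_0(ux)\psi_{N'}(u)^{-1}\ du
\]
be the orthogonal projection of $f_0$ to the left $(C,\theta)$-equivariant functions.
We have $f=v^{-1}\xi$ on $\supp f_0$, and therefore
\[
\int_{G'}\abs f^2=\int_{G'}f\overline{f_0}=v^{-1}\int_{N'\bs G'}\abs\xi^2.
\]

On the other hand, $\xi$ is also obtained from $f$ in place of $f_0$, so $\sprod W{\xi_\pi}=(\pi(\bar f)W)(e)$ for $W\in\Whit(\pi)$.
The function $\pi(\bar f)W$ is right $(C,\theta)$-equivariant and $\vol(N'\bs N'C)=v^{-1}$.
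By Lemma \ref{lem: howe},
\[
\sprod{\pi(\bar f)W}{\pi(\bar f)W}=v^{-1}\abs{\sprod W{\xi_\pi}}^2.
\]
Summing over an orthonormal basis, we find that the squared Hilbert--Schmidt norm of $\pi(\bar f)$ is $v^{-1}\sprod{\xi_\pi}{\xi_\pi}$.
In particular, $\sprod{\xi_\pi}{\xi_\pi}$ is measurable in $\pi$, and \eqref{eq: WP} is the Plancherel formula
$\int_{G'}\abs f^2=\int\norm{\pi(\bar f)}_{\mathrm{HS}}^2\,d\mu_{\pl}(\pi)$ multiplied by $v$. \qed

\end{document}
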